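\documentclass[a4paper]{amsart}

\usepackage[a4paper,width={16cm},left=2.5cm,bottom=3cm,top=3cm]{geometry}
\usepackage{amsmath,amssymb,bm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\nnu}{\bm{\nu}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dy}{\,\mathrm{d}y}
\newcommand{\ds}{\,\mathrm{d}S}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\CC}{\mathcal C}
\newcommand{\VV}{\mathcal V}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Eigenvalues with a disappearing Neumann region]{Eigenvalues of the
Laplacian with a disappearing Neumann region: a short proof of the sharp
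asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the expansion, due to Felli, Noris and Ognibene, of a
simple Dirichlet eigenvalue under the insertion of a small Neumann region in
a curved boundary. A single cut-off lemma gives the norm convergence of the
resolvents and reduces the eigenvalue variation to a change of variables. The
argument applies to Neumann regions of arbitrary shape.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper deals with the Dirichlet Laplacian in a bounded domain, perturbed by
switching to a Neumann condition on a piece of the boundary of size $\e$. The
switch lowers the eigenvalues, and we are interested in the leading term of
their variation as $\e\to0$.

The planar problem is studied in \cite{Gad,AFL}. In dimension $N\geq3$ the
leading term was found by Felli, Noris and Ognibene \cite{FNO} for simple
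eigenvalues and strictly star-shaped Neumann regions. Their proof rests on an
Almgren-type monotonicity formula for the perturbed eigenfunctions. The closest
work to ours is the later one by Abatangelo and Ognibene \cite{AO}, who showed
that the variation is measured by a \emph{boundary torsional rigidity}. They
assume that the boundary is flat near the Neumann region, and they allow
multiple eigenvalues and Lipschitz regions which are not star-shaped. Their
proof combines the convergence of the spectrum, taken from \cite{FNO}, the lemma
on small eigenvalues of Colin de Verdi\`ere and Courtois \cite{CdV,Cou}, and a
blow-up analysis of torsion functions. Abstract expansions in terms of
torsion-like quantities are obtained in \cite{BS,BORS}; there the convergence of
the spectrum is a hypothesis, and the rate of the leading term has to be
computed in each application. Our aim is to prove the results of \cite{FNO}, in
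their original curved setting, by a direct argument that needs none of these
tools.

Let $\Omega\subset\R^N$, $N\geq3$, be a bounded open set with
$0\in\partial\Omega$. We write $x=(x',x_N)$, $\R^N_+=\{x_N>0\}$,
$B_r=\{|x|<r\}$, $B_r^+=B_r\cap\R^N_+$ and $B_r'=B_r\cap\partial\R^N_+$. We
assume that, for some $r_0\in(0,1)$ and some $g\in C^{1,1}(\R^{N-1})$ with
$g(0)=0$ and $\nabla g(0)=0$,
\begin{equation}\label{eq:graph}
\Omega\cap B_{r_0}=\{x\in B_{r_0}:x_N>g(x')\},\qquad
\partial\Omega\cap B_{r_0}=\{x\in B_{r_0}:x_N=g(x')\}.
\end{equation}
Given an open set $\VV\subset\R^N$ with $0\in\VV$ and $\diam\VV<r_0$, we put
\begin{equation}\label{eq:window}
\Sigma_\e=(\e\VV)\cap\partial\Omega,\qquad \Sigma=\VV\cap\partial\R^N_+,
\end{equation}
and we consider the problem
\begin{equation}\label{eq:problem}
\begin{cases}
-\Delta u=\lambda u,&\text{in }\Omega,\\
u=0,&\text{on }\partial\Omega\setminus\Sigma_\e,\\
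\partial_{\nnu}u=0,&\text{on }\Sigma_\e.
\end{cases}
\end{equation}
It is understood weakly in the space
$H_\e=H^1_{0,\partial\Omega\setminus\Sigma_\e}(\Omega)$, the closure in
$H^1(\Omega)$ of (the restrictions to $\Omega$ of the functions in)
\[
X_\e=\{v\in C^1_c(\R^N):\supp v\cap\partial\Omega\subset\Sigma_\e\}.
\]
By mollification, $C^\infty_c$ in place of $C^1_c$ gives the same space. Let
$\lambda_1^\e\leq\lambda_2^\e\leq\cdots$ be the eigenvalues of
\eqref{eq:problem} and $\{\varphi_i^\e\}_i$ a corresponding orthonormal basis of
$L^2(\Omega)$. Let $\lambda_1\leq\lambda_2\leq\cdots$ be the Dirichlet
eigenvalues of $\Omega$.

We fix $n_0$ such that $\lambda:=\lambda_{n_0}$ is \emph{simple}, and an
associated eigenfunction $\varphi$ with $\int_\Omega\varphi^2\dx=1$, extended by
zero outside $\Omega$. As in \cite{FNO}, the results are stated in terms of the
vanishing order $\gamma$ and the leading term $\psi$ of $\varphi$ at the origin.
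Namely, by \cite{FF} there are an integer $\gamma\geq1$ and a harmonic
polynomial $\psi\not\equiv0$, homogeneous of degree $\gamma$ and vanishing on
$\partial\R^N_+$, such that
\begin{equation}\label{eq:psi}
\e^{-\gamma}\varphi(\e\,\cdot)\to\psi\,\mathbf 1_{\R^N_+}
\quad\text{in $H^1(B_R)$ as $\e\to0$, for every }R>0.
\end{equation}
(It is understood that $\varphi$ is not identically zero near $0$, which is
automatic if $\Omega$ is connected.) We set
\[
\kappa=N+2\gamma-2 .
\]
For a bounded, relatively open set $\Pi\subset\partial\R^N_+$, let
$\mathcal D^{1,2}(\R^N_+\cup\Pi)$ be the completion of
\[
Y(\Pi)=\{u\in C_c^1(\R^N):\supp u\cap\partial\R^N_+\subset\Pi\}
\]
with respect to $\norm{\nabla u}_{L^2(\R^N_+)}$. With $\nnu=(0,\dots,0,-1)$, we
define
\begin{equation}\label{eq:C}
\CC(\Pi)=-2\min_{u\in\mathcal D^{1,2}(\R^N_+\cup\Pi)}
\left\{\frac12\int_{\R^N_+}|\nabla u|^2\dy
+\int_\Pi u\,\partial_{\nnu}\psi\dy'\right\},
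\end{equation}
and we call $w_\Pi$ the minimizer. This number is positive if
$\Pi\neq\emptyset$, see Section \ref{sec:profiles}.

The next two statements are \cite[Theorems 1.1 and 1.2]{FNO}. The second one is
the main result.

\begin{theorem}\label{thm:bounds}
If $B_{r_\VV}\subset\VV\subset B_{R_\VV}$ with $0<r_\VV<R_\VV$, then
\[
\CC(B_1')\,r_\VV^{\kappa}
\leq\liminf_{\e\to0}\frac{\lambda_{n_0}-\lambda_{n_0}^\e}{\e^{\kappa}}
\leq\limsup_{\e\to0}\frac{\lambda_{n_0}-\lambda_{n_0}^\e}{\e^{\kappa}}
\leq\CC(B_1')\,R_\VV^{\kappa}.
\]
\end{theorem}

\begin{theorem}\label{thm:main}
Let $\VV$ be of class $C^{1,1}$ and strictly star-shaped, i.e.\
$x\cdot\nnu(x)\geq\sigma>0$ on $\partial\VV$, where $\nnu$ is the outer unit
normal. Then
\[
\lambda_{n_0}^\e=\lambda_{n_0}-\CC(\Sigma)\,\e^{N+2\gamma-2}
+o(\e^{N+2\gamma-2})\quad\text{as }\e\to0.
\]
\end{theorem}

We deduce both from an expansion in which the Neumann regions need not be
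regular, star-shaped, or of the form \eqref{eq:window}.

\begin{theorem}\label{thm:general}
For each small $\e>0$, let $\Sigma_\e$ be any relatively open subset of
$\partial\Omega\cap B_\e$, and let $\Pi_\e=\{(x'/\e,0):x\in\Sigma_\e\}$ be its
rescaled projection. Then
\[
\lambda_{n_0}-\lambda_{n_0}^\e=\big(\CC(\Pi_\e)+o(1)\big)\,\e^{\kappa}
\quad\text{as }\e\to0 .
\]
\end{theorem}

The proof starts from a cut-off lemma. Every $v\in X_\e$ is the sum of a
function supported in $B_{R\e}$ and a function vanishing near $\partial\Omega$,
and each of them has Dirichlet energy at most slightly larger than that of $v$.
We use this twice. First, it shows that the difference $D_\e$ of the perturbed
and unperturbed resolvents tends to zero in norm. Since $D_\e\geq0$, we have
$\norm{D_\e\varphi}^2\leq\norm{D_\e}(D_\e\varphi,\varphi)$. Hence first order
perturbation theory has a small \emph{relative} error, however fast
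$(D_\e\varphi,\varphi)$ vanishes. Second,
$\lambda^2(D_\e\varphi,\varphi)$ and $\CC(\Pi_\e)$ are both squared norms of
linear functionals. The lemma lets us compute these norms on localized test
functions, for which a change of variables compares them.

\begin{remark}\label{rem:credit}
The quantity $T_\e=\lambda^2(D_\e\varphi,\varphi)$ is the torsional rigidity of
\cite{AO}, and the function $w_\e$ below is the corresponding torsion function.
For flat boundaries, the relation $\lambda_{n_0}-\lambda_{n_0}^\e\sim T_\e$ is
due to \cite{AO}. The norm of a difference of resolvents is used as the small
parameter in eigenvalue asymptotics by Kozlov and Thim \cite{KT}, see also
\cite{Koz}. The computation in Proposition \ref{prop:variation} is a form of the
Temple--Kato inequality \cite{Kato}, and Hardy inequalities and logarithmic
cut-off functions are classical. Our contribution is the way they are combined,
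which makes it unnecessary to extract subsequences, to identify weak limits, or
to estimate the perturbed eigenfunctions near the origin. Apart from
\eqref{eq:psi}, which defines the objects in the statements, we only use
textbook facts. Unlike \cite{AO}, we do not treat multiple eigenvalues.
\end{remark}

With a few more lines we also recover \cite[Theorem 1.4]{FNO}.

\begin{theorem}\label{thm:eigenfunction}
Let $\VV$ be as in Theorem \ref{thm:main} and $U=\psi+w_\Sigma$. For every
$R>0$, as $\e\to0$,
\[
\e^{-\kappa-2}\int_{\Omega\cap B_{R\e}}|\varphi_{n_0}^\e|^2\dx
\to\int_{B_R^+}U^2\dx,\qquad
\e^{-\kappa}\int_{\Omega\cap B_{R\e}}|\nabla\varphi_{n_0}^\e|^2\dx
\to\int_{B_R^+}|\nabla U|^2\dx .
\]
\end{theorem}

The paper is organized in the following way. Section \ref{sec:cutoff} contains
the cut-off lemma, and Section \ref{sec:variation} reduces the eigenvalue
variation to $T_\e$. In Section \ref{sec:profiles} we record the properties of
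$\CC$, and in Section \ref{sec:blowup} we compare $T_\e$ with $\CC(\Pi_\e)$ and
obtain Theorem \ref{thm:general}. Theorems \ref{thm:bounds} and \ref{thm:main}
follow in Section \ref{sec:main}. Theorem \ref{thm:eigenfunction}, which is not
needed for the others, is proved in Section \ref{sec:eigenfunction}.

\section{A Hardy-type inequality and a cut-off lemma}\label{sec:cutoff}

In Sections \ref{sec:cutoff} to \ref{sec:blowup}, $\Sigma_\e$ is as in Theorem
\ref{thm:general} and $\e$ is small. We denote by $\norm{\cdot}$ and
$(\cdot,\cdot)$ the norm and the scalar product of $L^2(\Omega)$, and by
$\norm{\cdot}_+$ the norm of $L^2(\R^N_+)$.

\begin{lemma}\label{lem:cutoff}
Let $p=(0,\dots,0,-\e)$. For all sufficiently small $\e$ and all $v\in X_\e$,
\begin{equation}\label{eq:hardy}
\Big\lVert\frac{v}{|x-p|}\Big\rVert\leq2\norm{\nabla v}.
\end{equation}
Moreover, given $\eta\in(0,1)$ and $R=3e^{4/\eta}$, we can write $v=v_1+v_2$
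with $v_1,v_2\in X_\e$,
\[
\supp v_1\subset B_{R\e},\qquad \supp v_2\cap\partial\Omega=\emptyset,\qquad
\norm{\nabla v_j}\leq(1+\eta)\norm{\nabla v}\quad(j=1,2),
\]
and $\norm{v_1}\leq2R\e\norm{\nabla v}$. The same statements hold, with $\e=1$,
if $\Omega$ and $X_\e$ are replaced by $\R^N_+$ and $Y(\Pi)$, $\Pi\subset B_1'$.
\end{lemma}

\begin{proof}
By \eqref{eq:graph}, $p\notin\overline\Omega$. On $\Sigma_\e$ the outer normal
$\nnu$ is a positive multiple of $(\nabla g(x'),-1)$, and
\[
(x-p)\cdot(\nabla g(x'),-1)=x'\cdot\nabla g(x')-g(x')-\e=o(\e)-\e<0 .
\]
The support of $v$ meets $\partial\Omega$ only in $\Sigma_\e$, so the divergence
theorem applies to $v^2(x-p)/|x-p|^2$. It gives
\[
(N-2)\int_\Omega\frac{v^2}{|x-p|^2}\dx
=\int_{\Sigma_\e}v^2\,\frac{(x-p)\cdot\nnu}{|x-p|^2}\ds
-2\int_\Omega v\,\nabla v\cdot\frac{x-p}{|x-p|^2}\dx
\leq2\Big\lVert\frac{v}{|x-p|}\Big\rVert\,\norm{\nabla v},
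\]
which proves \eqref{eq:hardy}. Now take a smooth $\theta:\R\to[0,1]$ with
$\theta=1$ on $(-\infty,0]$, $\theta=0$ on $[1,\infty)$ and $|\theta'|\leq2$,
and let
\[
\chi(x)=\theta\Big(\frac\eta4\log\frac{|x-p|}{2\e}\Big),\qquad
v_1=\chi v,\qquad v_2=(1-\chi)v .
\]
Then $\chi=1$ in $B_\e\supset\Sigma_\e$, and both $|x|$ and $|x-p|$ are less
than $R\e$ on $\supp\chi$. This gives the claims on the supports and, by
\eqref{eq:hardy}, the bound on $\norm{v_1}$. Since
$|\nabla\chi|\leq\eta/(2|x-p|)$, \eqref{eq:hardy} also yields
$\norm{v\nabla\chi}\leq\eta\norm{\nabla v}$, and the bounds on
$\norm{\nabla v_j}$ follow. In the half-space $(x-p)\cdot\nnu=-1$ on the
boundary, and the proof is the same.
\end{proof}

As $\Omega$ is bounded, \eqref{eq:hardy} implies the Poincar\'e inequality
\begin{equation}\label{eq:poincare}
\norm{v}\leq C\norm{\nabla v}\quad\text{for all }v\in H_\e,
\end{equation}
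with $C$ independent of $\e$. We use $\norm{\nabla v}$ as the norm of $H_\e$.

\section{Convergence of resolvents and eigenvalue variation}
\label{sec:variation}

For $f\in L^2(\Omega)$, let $K_\e f\in H_\e$ be defined by
$(\nabla K_\e f,\nabla v)=(f,v)$ for all $v\in H_\e$, and let $Kf$ be defined in
the same way with $H^1_0(\Omega)$ in place of $H_\e$. These are positive
self-adjoint operators on $L^2(\Omega)$. They are compact by Rellich's theorem,
since $\partial\Omega$ is Lipschitz near $\overline{\Sigma_\e}$, and their
eigenvalues are $1/\lambda_i^\e$ and $1/\lambda_i$. By the Riesz theorem,
\begin{equation}\label{eq:dual}
(K_\e f,f)^{1/2}=\norm{\nabla K_\e f}
=\sup\{(f,v):v\in X_\e,\ \norm{\nabla v}\leq1\},
\end{equation}
and the same holds for $K$ with $v\in H^1_0(\Omega)$. Since
$H_0^1(\Omega)\subset H_\e$, it follows that
\[
D_\e:=K_\e-K\geq0 .
\]

\begin{lemma}\label{lem:norm}
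The operator norm $\delta_\e$ of $D_\e$ tends to $0$ as $\e\to0$.
\end{lemma}

\begin{proof}
Let $\norm f=1$ and $v\in X_\e$ with $\norm{\nabla v}\leq1$. We split $v$ as in
Lemma \ref{lem:cutoff}. Since $v_2\in H^1_0(\Omega)$,
\[
(f,v)=(f,v_1)+(f,v_2)\leq2R\e+(1+\eta)(Kf,f)^{1/2}.
\]
By \eqref{eq:dual}, the right-hand side is an upper bound for
$(K_\e f,f)^{1/2}$. Squaring and using $(Kf,f)\leq1/\lambda_1$, we get
$\limsup_{\e\to0}\delta_\e\leq3\eta/\lambda_1$, and $\eta\in(0,1)$ is arbitrary.
\end{proof}

We now introduce the functional
\[
L(v)=(\nabla\varphi,\nabla v)-\lambda(\varphi,v),
\]
which vanishes on $H^1_0(\Omega)$, and its squared norm on $H_\e$,
\begin{equation}\label{eq:T}
T_\e=\sup\{L(v)^2:v\in X_\e,\ \norm{\nabla v}\leq1\}.
\end{equation}
The function $w_\e=\lambda D_\e\varphi=\lambda K_\e\varphi-\varphi\in H_\e$
satisfies
\begin{equation}\label{eq:w}
(\nabla w_\e,\nabla v)=-L(v)\quad\text{for all }v\in H_\e .
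\end{equation}
In particular $(\nabla w_\e,\nabla\varphi)=0$, and therefore
\begin{equation}\label{eq:TD}
T_\e=\norm{\nabla w_\e}^2=-L(w_\e)=\lambda(\varphi,w_\e)
=\lambda^2(D_\e\varphi,\varphi).
\end{equation}

\begin{proposition}\label{prop:variation}
As $\e\to0$, we have $\lambda_{n_0}-\lambda_{n_0}^\e=(1+o(1))\,T_\e$.
\end{proposition}

\begin{proof}
The min-max principle gives $0\leq1/\lambda_i^\e-1/\lambda_i\leq\delta_\e$ for
every $i$. Let $t_i=1/\lambda_i^\e-1/\lambda$. By Lemma \ref{lem:norm} and the
simplicity of $\lambda$, we have $\lambda_{n_0}^\e\to\lambda$, and there is
$d>0$ such that $|t_i|\geq d$ for all $i\neq n_0$ and all small $\e$.

Write $\varphi=\sum_ic_i\varphi_i^\e$ and $m=(D_\e\varphi,\varphi)\in
[0,\delta_\e]$. Then
$D_\e\varphi=(K_\e-1/\lambda)\varphi=\sum_it_ic_i\varphi_i^\e$. Since
$D_\e^2\leq\delta_\e D_\e$,
\[
\sum_it_ic_i^2=m,\qquad\sum_it_i^2c_i^2=\norm{D_\e\varphi}^2\leq\delta_\e m .
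\]
Hence
\begin{equation}\label{eq:temple}
|m-t_{n_0}c_{n_0}^2|\leq\sum_{i\neq n_0}|t_i|c_i^2\leq\frac{\delta_\e m}{d},
\qquad
1-c_{n_0}^2=\sum_{i\neq n_0}c_i^2\leq\frac{\delta_\e m}{d^2}.
\end{equation}
Thus $c_{n_0}^2\to1$ and $t_{n_0}=(1+o(1))m$. As
$\lambda-\lambda_{n_0}^\e=\lambda\lambda_{n_0}^\e t_{n_0}$, the conclusion
follows from \eqref{eq:TD}.
\end{proof}

\section{Limit profiles}\label{sec:profiles}

The half-space counterpart of $L$ is
\[
\ell(u)=\int_{\R^N_+}\nabla\psi\cdot\nabla u\dy
=\int_\Pi u\,\partial_{\nnu}\psi\dy',\qquad u\in Y(\Pi),
\]
the two expressions being equal because $\psi$ is harmonic. If
$\Pi\subset B_1'$, Lemma \ref{lem:cutoff} gives
$|\ell(u)|=|\ell(u_1)|\leq2\norm{\nabla\psi}_{L^2(B_R^+)}\norm{\nabla u}_+$. By
scaling, $\ell$ is bounded on $Y(\Pi)$ for every bounded $\Pi$. By the Riesz
theorem, the minimizer in \eqref{eq:C} exists and is characterized by
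$\int_{\R^N_+}\nabla w_\Pi\cdot\nabla u\dy=-\ell(u)$ for all $u\in Y(\Pi)$.
Moreover
\begin{equation}\label{eq:Cdual}
\CC(\Pi)=\norm{\nabla w_\Pi}_+^2
=\sup\{\ell(u)^2:u\in Y(\Pi),\ \norm{\nabla u}_+\leq1\}.
\end{equation}
From this formula and the homogeneity of $\psi$ we see that
\begin{equation}\label{eq:scaling}
\CC(\Pi)\leq\CC(\Pi')\quad\text{if }\Pi\subset\Pi',\qquad
\CC(t\Pi)=t^\kappa\CC(\Pi)\quad\text{for }t>0 .
\end{equation}
Finally, $\CC(\Pi)>0$ if $\Pi\neq\emptyset$. Otherwise the polynomial
$\partial_{\nnu}\psi$ would vanish on $\Pi$, hence on $\partial\R^N_+$, and the
harmonic polynomial $\psi\not\equiv0$ would have zero Cauchy data.

\section{Blow-up analysis}\label{sec:blowup}

We flatten the rescaled boundary by means of the shear
\[
F_\e(y)=\big(y',\,y_N+\e^{-1}g(\e y')\big).
\]
It is a volume preserving $C^1$ diffeomorphism of $\R^N$. Both $F_\e$ and
$F_\e^{-1}$ converge to the identity in $C^1$ on bounded sets as $\e\to0$.

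\begin{lemma}\label{lem:change}
Fix $R>0$. Let $u,v\in C^1_c(\R^N)$ be related by
\begin{equation}\label{eq:change}
v(\e F_\e(y))=\e^\gamma u(y),
\end{equation}
and suppose that $\supp u\subset B_R$ or $\supp v\subset B_{R\e}$. If $\e$ is
small enough, depending on $R$, then $v\in X_\e$ if and only if
$u\in Y(\Pi_\e)$. In that case
\[
\e^{-\kappa/2}\norm{\nabla v}=(1+o(1))\norm{\nabla u}_+,\qquad
\e^{-\kappa}L(v)=\ell(u)+o(1)\norm{\nabla u}_+ ,
\]
where the terms $o(1)$ tend to $0$ as $\e\to0$ uniformly with respect to $u$
and $v$.
\end{lemma}

\begin{proof}
For small $\e$ we have in both cases $\supp u\subset B_{2R}$ and
$\supp v\subset B_{2R\e}$, and also $\e F_\e(B_{2R})\subset B_{r_0}$. For
$y\in B_{2R}$, the point $\e F_\e(y)$ lies in $\Omega$, $\partial\Omega$,
$\Sigma_\e$ exactly when $y$ lies in $\R^N_+$, $\partial\R^N_+$, $\Pi_\e$,
respectively. This proves the equivalence.

Let $M_\e$ be the inverse transpose of the Jacobian matrix of $F_\e$, and let
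$G_\e(y)=\e^{1-\gamma}(\nabla\varphi)(\e F_\e(y))$. The substitution
$x=\e F_\e(y)$ gives
\[
\norm{\nabla v}^2=\e^\kappa\int_{B_{2R}^+}|M_\e\nabla u|^2\dy,\qquad
(\nabla\varphi,\nabla v)=\e^\kappa\int_{B_{2R}^+}G_\e\cdot M_\e\nabla u\dy .
\]
Here $M_\e$ tends to the identity matrix uniformly in $B_{2R}$. Furthermore
$G_\e\to\nabla\psi$ in $L^2(B_{2R}^+)$. Indeed, set
$\Psi=\mathbf 1_{\R^N_+}\nabla\psi$. Then $G_\e-\Psi\circ F_\e\to0$ by
\eqref{eq:psi}, because $F_\e$ preserves volume, and
$\Psi\circ F_\e\to\nabla\psi$ by dominated convergence. This proves the first
estimate and shows that
$\e^{-\kappa}(\nabla\varphi,\nabla v)=\ell(u)+o(1)\norm{\nabla u}_+$. The other
term of $L(v)$ is negligible: by \eqref{eq:psi} and \eqref{eq:poincare},
\[
|(\varphi,v)|\leq\norm{\varphi}_{L^2(B_{2R\e})}\norm v
=O(\e^{1+\kappa/2})\norm{\nabla v}=O(\e^{1+\kappa})\norm{\nabla u}_+ .\qedhere
\]
\end{proof}

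\begin{proposition}\label{prop:blowup}
As $\e\to0$, we have $\e^{-\kappa}T_\e=\CC(\Pi_\e)+o(1)$.
\end{proposition}

\begin{proof}
Let $a_\e=(\e^{-\kappa}T_\e)^{1/2}$ and $b_\e=\CC(\Pi_\e)^{1/2}$. Since
$\Pi_\e\subset B_1'$, the numbers $b_\e$ are bounded. Fix $\eta\in(0,1)$, and
let $R$ be as in Lemma \ref{lem:cutoff}.

Given $v\in X_\e$, split it as $v_1+v_2$ and let $u$ correspond to $v_1$ through
\eqref{eq:change}. Since $L(v_2)=0$, Lemma \ref{lem:change} and \eqref{eq:Cdual}
give
\[
\e^{-\kappa}|L(v)|=\e^{-\kappa}|L(v_1)|\leq(b_\e+o(1))\norm{\nabla u}_+
\leq(1+\eta)(b_\e+o(1))\,\e^{-\kappa/2}\norm{\nabla v},
\]
uniformly in $v$. Hence $a_\e\leq(1+\eta)b_\e+o(1)$, and in particular $a_\e$ is
bounded.

Conversely, given $u\in Y(\Pi_\e)$, split it as $u_1+u_2$ and let $v$ correspond
to $u_1$. Since $\ell(u_2)=0$, Lemma \ref{lem:change} and \eqref{eq:T} give
\[
|\ell(u)|=|\ell(u_1)|
\leq a_\e\,\e^{-\kappa/2}\norm{\nabla v}+o(1)\norm{\nabla u_1}_+
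\leq(1+\eta)(a_\e+o(1))\norm{\nabla u}_+ ,
\]
uniformly in $u$. Hence $b_\e\leq(1+\eta)a_\e+o(1)$. As $\eta$ is arbitrary and
$a_\e,b_\e$ are bounded, $a_\e^2-b_\e^2\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Combine Propositions \ref{prop:variation} and \ref{prop:blowup}, recalling that
$\CC(\Pi_\e)\leq\CC(B_1')$.
\end{proof}

\section{Proof of Theorems \ref{thm:bounds} and \ref{thm:main}}\label{sec:main}

Let now $\Sigma_\e$ be as in \eqref{eq:window}. Since $\VV\subset B_{r_0}\subset
B_1$, Theorem \ref{thm:general} applies, with
\[
\Pi_\e=\{y\in\partial\R^N_+:F_\e(y)\in\VV\}.
\]
Let $A,A'$ be bounded open sets with $\overline A\subset\VV$ and
$\overline\VV\subset A'$. As $F_\e$ and $F_\e^{-1}$ tend to the identity
uniformly on bounded sets, for small $\e$ we have
\begin{equation}\label{eq:sandwich}
A\cap\partial\R^N_+\subset\Pi_\e\subset A'\cap\partial\R^N_+ .
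\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:bounds}]
For $t>1$, take $A=B_{r_\VV/t}$ and $A'=B_{tR_\VV}$. By \eqref{eq:sandwich} and
\eqref{eq:scaling},
$(r_\VV/t)^\kappa\CC(B_1')\leq\CC(\Pi_\e)\leq(tR_\VV)^\kappa\CC(B_1')$ for small
$\e$. Apply Theorem \ref{thm:general} and let $t\to1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $x\cdot\nnu>0$ on $\partial\VV$, a ray issuing from the origin can only
meet $\partial\VV$ transversally, passing from the inside to the outside. So it
meets $\partial\VV$ exactly once, and therefore $\overline\VV\subset t\VV$ for
every $t>1$. With $A=t^{-1}\VV$ and $A'=t\VV$, \eqref{eq:sandwich} and
\eqref{eq:scaling} give
\[
t^{-\kappa}\CC(\Sigma)\leq\CC(\Pi_\e)\leq t^\kappa\CC(\Sigma)
\quad\text{for small }\e .
\]
Thus $\CC(\Pi_\e)\to\CC(\Sigma)$, and the result follows from Theorem
\ref{thm:general}.
\end{proof}

\begin{remark}
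The hypotheses on $\VV$ were only used to get $\CC(\Pi_\e)\to\CC(\Sigma)$. If
$g\equiv0$, then $\Pi_\e=\Sigma$ and no hypothesis is needed. For a curved
boundary some hypothesis is necessary. For instance, let $g(x')=|x'|^2$ near $0$
and $\VV=B_r\cup B_{2r}^+$ with $4r<r_0$. Then $\Sigma=B_r'$, whereas $\Pi_\e$
is a ball whose radius tends to $2r$. By Theorem \ref{thm:general}, the
coefficient of the expansion is $2^\kappa\CC(\Sigma)$.
\end{remark}

\section{Proof of Theorem \ref{thm:eigenfunction}}\label{sec:eigenfunction}

We know that $\e^{-\kappa}T_\e\to\CC(\Sigma)$. Let
$\varphi^\e=\varphi_{n_0}^\e$, with the sign chosen so that
$c_{n_0}=(\varphi^\e,\varphi)\geq0$. By \eqref{eq:temple},
$\norm{\varphi^\e-\varphi}^2\leq2(1-c_{n_0}^2)=o(\e^\kappa)$. Since
$\varphi^\e-\varphi-w_\e=K_\e(\lambda_{n_0}^\e\varphi^\e-\lambda\varphi)$ and
$\lambda-\lambda_{n_0}^\e=O(\e^\kappa)$, \eqref{eq:dual} and \eqref{eq:poincare}
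imply
\begin{equation}\label{eq:step1}
\norm{\nabla(\varphi^\e-\varphi-w_\e)}=o(\e^{\kappa/2}).
\end{equation}
Fix $u\in Y(\Sigma)$. The set $\supp u\cap\partial\R^N_+$ is a compact subset of
$\VV$, so $u\in Y(\Pi_\e)$ for small $\e$ by \eqref{eq:sandwich}. Let $v_\e$
correspond to $u$ through \eqref{eq:change}. By \eqref{eq:w}, \eqref{eq:TD},
Lemma \ref{lem:change} and \eqref{eq:Cdual},
\begin{equation}\label{eq:step2}
\begin{aligned}
\e^{-\kappa}\norm{\nabla(w_\e-v_\e)}^2
&=\e^{-\kappa}\big(T_\e+2L(v_\e)+\norm{\nabla v_\e}^2\big)\\
&\to\CC(\Sigma)+2\ell(u)+\norm{\nabla u}_+^2=\norm{\nabla(w_\Sigma-u)}_+^2 .
\end{aligned}
\end{equation}
For a function $z$ on $\Omega$, let $\hat z=\e^{-\gamma}z(\e\,\cdot)$ and let
$S_\e z$ be the pair $(\hat z,\nabla\hat z)$, extended by zero outside
$\e^{-1}\Omega$. For a function $z$ on $\R^N_+$, let $Sz$ be the pair
$(z,\nabla z)$, extended by zero outside $\R^N_+$. By \eqref{eq:hardy} and
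density, with $C_R=2R+3$,
\[
\norm{S_\e z}_{L^2(B_R)}\leq C_R\,\e^{-\kappa/2}\norm{\nabla z}
\quad\text{for }z\in H_\e,\qquad
\norm{S(w_\Sigma-u)}_{L^2(B_R)}\leq C_R\norm{\nabla(w_\Sigma-u)}_+ .
\]
Moreover $S_\e(\varphi+v_\e)\to S(\psi+u)$ in $L^2(B_R)$, by \eqref{eq:psi} and
because $\hat v_\e=u\circ F_\e^{-1}\to u$ in $C^1(\overline{B_R})$. Taking
$z=\varphi^\e-\varphi-v_\e$ and using \eqref{eq:step1} and \eqref{eq:step2}, we
obtain
\[
\limsup_{\e\to0}\norm{S_\e\varphi^\e-SU}_{L^2(B_R)}
\leq2C_R\norm{\nabla(w_\Sigma-u)}_+ .
\]
The right-hand side can be made arbitrarily small by the choice of
$u\in Y(\Sigma)$. Hence $S_\e\varphi^\e\to SU$ in $L^2(B_R)$, and the two limits
in the theorem follow by taking the norms of the two components. \qed

\end{document}
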